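\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title{$C_0$-semigroups and the uniform Kreiss--Lopatinskii condition for strongly hyperbolic systems on a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strongly hyperbolic systems with constant coefficients are considered on a half-space with non-characteristic boundary. We decide whether the uniform Kreiss--Lopatinskii condition makes such a system well-posed in $L^2$. It does if the symbol has a smooth symmetrizer, whatever the multiplicities of the characteristics. In every dimension $d\ge3$ it does not in general, and no fixed finite order of differentiability of the symmetrizer repairs this. An explicit counterexample with four equations is included.
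\end{abstract}

\section{Introduction and main results}

On the half-space $\Omega=(0,\infty)\times\R^{d-1}$, $d\ge2$, we study the problem
\begin{align}\label{pde}
\frac{\partial x}{\partial t}(\zeta,t)&=(\cA x)(\zeta,t):=\sum_{j=1}^dP_j\frac{\partial x}{\partial\zeta_j}(\zeta,t),\qquad \zeta\in\Omega,\ t\ge0,\\
Wx|_{\partial\Omega}&=0,\qquad x(\zeta,0)=x_0(\zeta).\nonumber
\end{align}
Here $P_1,\dots,P_d$ are complex $n\times n$ matrices, $P_1$ is invertible with $n_-$ negative eigenvalues, and $W$ is an $n_-\times n$ matrix. We write $P(\xi)=\sum_j\xi_jP_j$. The associated operator on $X=L^2(\Omega;\C^n)$ is
\[
Ax:=\cA x,\qquad D(A):=\{x\in X\mid \cA x\in X,\ Wx|_{\partial\Omega}=0\}.
\]
The trace exists in $H^{-1}(\R^{d-1})$ because $P_1$ is invertible.

\begin{definition}
A \emph{symmetrizer} is a family of positive definite matrices $\cH(\xi)$, $\xi\in\R^d\setminus\{0\}$, positively homogeneous of degree $0$, such that $\cH$ and $\cH^{-1}$ are bounded and $\cH(\xi)P(\xi)$ is Hermitian. The system is \emph{strongly hyperbolic} if it has a symmetrizer.
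\end{definition}

Strong hyperbolicity is equivalent to $L^2$ well-posedness on the whole space \cite{BS}, and is assumed throughout. Our concern is which boundary conditions preserve well-posedness.

For port-Hamiltonian systems on an interval, Jacob, Morris and Zwart \cite[Theorem 1.5]{JMZ} answer this by diagonalizing the principal part and discarding bounded terms. A $C_0$-semigroup is generated exactly when the boundary matrix is bijective on the incoming eigenspaces. The same idea applies to \eqref{pde} at each tangential frequency $\eta\in\R^{d-1}$, but the bounds must then be uniform in $\eta$. For $\Re s>0$ put
\[
G(s,\eta):=P_1^{-1}\bigl(s-iP(0,\eta)\bigr),
\]
and let $Z^-(s,\eta)$ be its spectral subspace for the open left half-plane. Since $P(\xi)$ has real spectrum, $G(s,\eta)$ has no imaginary eigenvalues. Thus $\dim Z^-(s,\eta)=n_-$, and $Z^-(s,0)$ is the incoming eigenspace of $P_1$. The uniform version of the test is the \emph{uniform Kreiss--Lopatinskii condition}
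\begin{equation}\label{UKL}
|z|\le C\,|Wz|\qquad\text{for all } z\in Z^-(s,\eta),\ \Re s>0,\ \eta\in\R^{d-1}.
\end{equation}
This condition is necessary for Kreiss' estimate \eqref{K} below. Since Kreiss' paper \cite{Kr} of 1970, its sufficiency has been proved for larger and larger classes of systems. To our knowledge it has remained open whether it is sufficient for all strongly hyperbolic systems with constant coefficients, both with and without the frequent requirement that the symmetrizer be smooth. We answer both versions of the question, and the answers differ.

\begin{theorem}\label{thmA}
Suppose that there is a symmetrizer of class $C^{n+2}$ on $\R^d\setminus\{0\}$. Then the following three properties are equivalent:
\begin{enumerate}
\item[(a)] $W$ satisfies \eqref{UKL}.
\item[(b)] There is a constant $C$ such that, for $x\in H^1(\Omega;\C^n)$ and $\gamma=\Re s>0$,
\begin{equation}\label{K}
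\gamma\|x\|^2+\|x\|^2_{L^2(\partial\Omega)}\le C\Bigl(\gamma^{-1}\|(s-\cA)x\|^2+\|Wx\|^2_{L^2(\partial\Omega)}\Bigr).
\end{equation}
\item[(c)] $A$ generates a bounded $C_0$-semigroup on $X$, and there is a constant $C$ such that, for $T>0$ and $x\in H^1(\Omega\times(0,T);\C^n)$,
\begin{equation}\label{S}
\|x(T)\|+\|x\|_{L^2(\partial\Omega\times(0,T))}
\le C\Bigl(\|x(0)\|+\|Wx\|_{L^2(\partial\Omega\times(0,T))}+\int_0^T\|\dot x-\cA x\|\,dt\Bigr).
\end{equation}
\end{enumerate}
\end{theorem}

The implication (a) $\Rightarrow$ (b) is due to Kreiss \cite{Kr} for strictly hyperbolic systems. It was extended to systems with block structure \cite{MO}, to constant multiplicities \cite{M00}, and to certain variable multiplicities \cite{MZ}. Estimates with non-zero initial data were obtained by Rauch \cite{R} and Audiard \cite{Au}.

Two results are closest to Theorem \ref{thmA}. M\'etivier \cite{M17} proves well-posedness, with $L^2$ initial data, for a wide class defined by conditions on the multiple characteristics. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} prove (a) $\Rightarrow$ (b) for all symmetric systems with constant coefficients, and more generally whenever one strongly well-posed boundary condition is already known. Theorem \ref{thmA} needs no condition on the characteristics, no constant symmetrizer and no reference boundary condition.

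Our second theorem shows that the regularity assumption can neither be dropped nor be replaced by finite regularity independent of $n$.

\begin{theorem}\label{thmB}
Let $d\ge3$ and $r\in\mathbb N$. There are $n\in\mathbb N$ and real matrices $P_1,\dots,P_d,W$, with $P_1$ invertible, such that:
\begin{enumerate}
\item the system has a symmetrizer of class $C^r$;
\item $W$ satisfies \eqref{UKL};
\item $A$ does not generate a $C_0$-semigroup on $X$;
\item estimate \eqref{K} fails, and it still fails if $W$ is replaced by any other matrix, including the identity.
\end{enumerate}
\end{theorem}

Together, the two theorems identify the dimensions in which the test is always reliable.

\begin{corollary}\label{cor}
For $d\ge2$, these statements are equivalent:
\begin{enumerate}
\item for every strongly hyperbolic system \eqref{pde}, condition \eqref{UKL} implies that $A$ generates a $C_0$-semigroup;
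\item for every strongly hyperbolic system \eqref{pde}, condition \eqref{UKL} implies \eqref{K};
\item $d=2$.
\end{enumerate}
\end{corollary}

Section 2 contains the proofs, and Section 3 two examples.

\begin{remark}
\begin{enumerate}
\item M\'etivier \cite{M17} gave an ill-posed symmetric problem that satisfies the uniform Kreiss--Lopatinskii condition. Its coefficients are variable, as \cite{GMWZ} requires. The systems in Theorem \ref{thmB} have constant coefficients. They consist of two symmetric systems coupled in one direction, and a long-lived boundary wave of one radiates into the other.
\item Bounding the energy by the full trace, and then the trace by duality, is the established route to semigroup estimates; compare \cite{R,Au,M17}. The use of duality in place of Kreiss symmetrizers is in the spirit of \cite{GMWZ}. The additional ingredient here is Lemma \ref{lem}, which controls the non-local term in the energy balance without any normal form for $G$.
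\item The two-dimensional case of Corollary \ref{cor} rests on a classical perturbation argument. It is also within reach of the methods of \cite{MZ,M17}.
\item A zero order term in \eqref{pde} is a bounded perturbation, so it does not affect whether a $C_0$-semigroup is generated. We do not claim that the order $n+2$ in Theorem \ref{thmA} is optimal for a given $n$.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thmA} and \ref{thmB} and Corollary \ref{cor}}

From now on $\zeta$ denotes the normal variable, and $L^2$, $H^1$ are spaces of vector functions on $(0,\infty)$. Scalar products are linear in the first argument. Put
\[
L_\eta u:=P_1u'+iP(0,\eta)u,\qquad u\in H^1,
\]
and let $A_\eta$ be the restriction of $L_\eta$ to $\{u\in H^1\mid Wu(0)=0\}$. The tangential Fourier transform turns $A$ into the direct integral of the $A_\eta$. The solutions of $L_\eta u=su$ in $H^1$ are the functions $e^{\zeta G(s,\eta)}z$ with $z\in Z^-(s,\eta)$.

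Estimates on $\Omega$ pass to each frequency. Insert in \eqref{K} the function whose tangential Fourier transform is $\varphi(\cdot)u(\zeta)$, where $\|\varphi\|_{L^2}=1$, and shrink the support of $\varphi$ to a point $\eta$. This gives
\begin{equation}\label{Keta}
\gamma\|u\|^2+|u(0)|^2\le C\bigl(\gamma^{-1}\|(s-L_\eta)u\|^2+|Wu(0)|^2\bigr),\qquad u\in H^1.
\end{equation}
Dilations show that $A$ is unitarily equivalent to $aA$ for all $a>0$. Hence a $C_0$-semigroup generated by $A$ is necessarily bounded. In that case the same localization of the resolvent estimate gives
\begin{equation}\label{HY}
(\Re s)\|u\|\le C\|(s-A_\eta)u\|,\qquad u\in D(A_\eta),\ \Re s>0.
\end{equation}
In \eqref{Keta} and \eqref{HY}, $C$ is independent of $s$ and $\eta$.

Theorem \ref{thmA} rests on the next two results. After a constant change of basis, $P_1$ is real and diagonal. We take $|\eta|=1$ and write $L=L_\eta$. All constants are independent of $\eta$.

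\begin{lemma}\label{lem}
Let $g$ be a continuous row vector function with $|g(\zeta)|\le(1+\zeta)^{-n-1}$. Then
\[
\Bigl|\int_0^\infty gu\,d\zeta\Bigr|\le C\bigl(|u(0)|+\|(i\tau-L)u\|\bigr),\qquad u\in H^1,\ \tau\in\R,
\]
with $C$ independent of $g$ and $\tau$.
\end{lemma}

\begin{proof}
First let $g$ be scalar with $|g|\le(1+\zeta)^{-j}$, $j\ge2$, and let $\mu\in\C$. We claim that $w'+\mu w=g$ has a solution with $|w|\le C_j(1+\zeta)^{1-j}$, where $C_j$ does not depend on $\mu$. Put $\delta=\Re\mu$ and
\[
w(\zeta)=\int_{\zeta_0}^\zeta e^{\mu(\sigma-\zeta)}g(\sigma)\,d\sigma,\qquad
\zeta_0=\begin{cases}\infty,&\delta\le0,\\ 1/\delta,&\delta>0.\end{cases}
\]
For $\zeta\le\zeta_0$ the exponential has modulus at most $e$, and the bound follows. For $\zeta_0\le\sigma\le\zeta$ we have $(1+\zeta)/(1+\sigma)\le1+\delta(\zeta-\sigma)$. Thus, for $\zeta>\zeta_0$,
\[
|w(\zeta)|\le(1+\zeta)^{-j}\int_0^\infty(1+\delta\sigma)^je^{-\delta\sigma}\,d\sigma\le C_j\zeta_0(1+\zeta)^{-j}\le C_j(1+\zeta)^{1-j}.
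\]

Now let $G=P_1^{-1}(i\tau-iP(0,\eta))$, and choose an orthonormal basis in which $G$ is upper triangular. The matrix $G+G^*$ does not depend on $\tau$, so the off-diagonal entries of $G$ in this basis are uniformly bounded. The equation $w'+wG=g$ for a row vector $w$ reads
\[
w_j'+G_{jj}w_j=g_j-\sum_{l<j}w_lG_{lj},\qquad j=1,\dots,n.
\]
Applying the claim $n$ times gives a solution with $|w|\le C(1+\zeta)^{-1}$. Then
\[
\int_0^\infty gu\,d\zeta=-w(0)u(0)-\int_0^\infty w(u'-Gu)\,d\zeta,
\]
and $u'-Gu=-P_1^{-1}(i\tau-L)u$.
\end{proof}

\begin{proposition}\label{propE}
Suppose that there is a symmetrizer of class $C^{n+2}$. For $u\in H^1((0,\infty)\times(0,T))$ put $y(t)=u(0,t)$ and $f=\dot u-Lu$. Then, with $C$ independent of $T$,
\[
\sup_{0\le t\le T}\|u(\cdot,t)\|\le C\bigl(\|u(\cdot,0)\|+\|y\|_{L^2(0,T)}+\|f\|_{L^1(0,T;L^2)}\bigr).
\]
\end{proposition}

\begin{proof}
Replacing $\cH$ by $\cH(\cdot)+\cH(-\,\cdot)$, we may assume that $\cH$ is even. For real $\xi\neq0$ we then have $\cH(\xi,\eta)=\cH(1,\eta/\xi)$. Taylor expansion in $1/\xi$ gives
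\[
\cH(\xi,\eta)=H_0+\frac{H_1}{1+i\xi}+\frac{H_2}{(1+i\xi)^2}+R(\xi),\qquad
|R^{(j)}(\xi)|\le\frac{C}{(1+|\xi|)^3}\quad(0\le j\le n+1),
\]
with bounded matrices $H_0,H_1,H_2$. Therefore $h(\zeta):=\frac1{2\pi}\int e^{-i\zeta\xi}R(\xi)\,d\xi$ is of class $C^1$, and $|h|+|h'|\le C(1+\zeta)^{-n-1}$ for $\zeta\ge0$. Put $Kv=\int_0^\infty hv\,d\zeta$.

Let $\hat v$ be the Fourier transform of the extension of $v$ by zero. The formula
\[
[v,w]:=\frac1{2\pi}\int_\R\langle\hat v(\xi),\cH(\xi,\eta)\hat w(\xi)\rangle\,d\xi
\]
defines a scalar product on $L^2$, uniformly equivalent to the usual one. For $v\in H^1$ we have $\widehat{Lv}=iP(\xi,\eta)\hat v-P_1v(0)$, and $\langle iP\hat v,\cH\hat v\rangle$ is purely imaginary. Moreover,
\[
\lim_{a\to\infty}\frac1{2\pi}\int_{-a}^a\hat v\,d\xi=\frac{v(0)}2,\qquad
\int_\R\frac{\hat v\,d\xi}{(1+i\xi)^j}=0\quad(j=1,2),\qquad
\frac1{2\pi}\int_\R R\hat v\,d\xi=Kv.
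\]
The middle identity holds because a convolution of two $L^2$ functions supported in $[0,\infty)$ vanishes at $0$. Consequently
\begin{equation}\label{balance}
2\Re[Lv,v]=-\Re\langle P_1v(0),H_0v(0)+2Kv\rangle .
\end{equation}

Next we estimate $K$. Integration by parts gives
\[
i\tau Kv=K(i\tau-L)v-h(0)P_1v(0)+\int_0^\infty\bigl(ihP(0,\eta)-h'P_1\bigr)v\,d\zeta .
\]
Lemma \ref{lem} applies to $Kv$ and to the last integral, so
\begin{equation}\label{Kbound}
|Kv|\le\frac{C}{1+|\tau|}\bigl(|v(0)|+\|(i\tau-L)v\|\bigr).
\end{equation}
Let $U=\sup_t\|u(\cdot,t)\|$ and $F=\|f\|_{L^1(0,T;L^2)}$. The function $v=\int_0^Te^{-i\tau t}u(\cdot,t)\,dt$ satisfies $\|(i\tau-L)v\|\le F+2U$. Hence \eqref{Kbound} and Plancherel's theorem yield
\[
\|Ku\|_{L^2(0,T)}\le C(\|y\|+F+U).
\]
Integrating $\frac{d}{dt}[u,u]=2\Re[Lu+f,u]$ and using \eqref{balance}, we obtain
\[
U^2\le C\bigl(\|u(\cdot,0)\|^2+FU+\|y\|(\|y\|+F+U)\bigr).
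\]
Young's inequality finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmA}:}
For (c) $\Rightarrow$ (b), insert $e^{st}x$ in \eqref{S}, divide by $e^{\gamma T}$ and let $T\to\infty$. For (b) $\Rightarrow$ (a), insert $e^{\zeta G(s,\eta)}z$ in \eqref{Keta}.

Assume (a), and first let $|\eta|=1$. By \eqref{UKL} and a dimension count,
\[
\C^n=\ker W\oplus Z^-(s,\eta).
\]
Let $\Pi(s)$ be the projection onto the first summand along the second. It is holomorphic for $\Re s>0$, and \eqref{UKL} gives $|z-\Pi(s)z|\le C|Wz|$ for all $z\in\C^n$. Multiplication of Laplace transforms by $\Pi$ therefore defines a bounded operator $\Theta$ on $L^2$, and
\begin{equation}\label{theta}
\|y-\Theta y\|\le C\|Wy\|.
\end{equation}
For $g\in\C^n$ and $e_{s,g}(t):=e^{-\bar st}g$ we have $\Theta^*e_{s,g}=e_{s,\Pi(s)^*g}$.

The formal adjoint $L^\dagger v=-P_1v'-iP(0,\eta)^*v$ belongs to the system with matrices $-P_j^*$. That system has the symmetrizer $\cH^{-1}$, so Proposition \ref{propE} holds for $L^\dagger$. The range of $\Pi(s)^*$ is $Z^-(s,\eta)^\perp$, the spectral subspace of $G(s,\eta)^*$ for the right half-plane. Hence
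\[
v_{s,g}(\zeta):=P_1^{-1}e^{-\zeta G(s,\eta)^*}\Pi(s)^*g
\]
lies in $H^1$ and solves $L^\dagger v=\bar sv$. Integration by parts gives
\begin{equation}\label{green}
\langle(s-L)w,v_{s,g}\rangle=\langle\Pi(s)w(0),g\rangle,\qquad w\in H^1 .
\end{equation}
A finite sum $V(\zeta,t)=\sum_je^{\bar s_jt}v_{s_j,g_j}(\zeta)$ solves $\dot V=L^\dagger V$ and tends to zero as $t\to-\infty$. Its trace satisfies $P_1V(0,-t)=(\Theta^*\sum_je_{s_j,g_j})(t)$ for $t>0$. Proposition \ref{propE} on $(-T,0)$, with $T\to\infty$, shows that
\[
\Bigl\|\sum_jv_{s_j,g_j}\Bigr\|\le C\Bigl\|\sum_je_{s_j,g_j}\Bigr\| .
\]
The $e_{s,g}$ span a dense subspace of $L^2$, so $e_{s,g}\mapsto v_{s,g}$ extends to an operator of norm at most $C$. Let $\Psi$ be its adjoint. By \eqref{green}, the Laplace transform of $\Psi(s-L)w$ at the point $s$ equals $\Pi(s)w(0)$.

Let $u,y,f$ be as in Proposition \ref{propE}, with $y$ extended by zero, and take $w=\int_0^Te^{-st}u(\cdot,t)\,dt$. Then
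\[
(s-L)w=u(\cdot,0)+\int_0^Te^{-st}f(\cdot,t)\,dt-e^{-sT}u(\cdot,T).
\]
By uniqueness of Laplace transforms,
\[
\Theta y=\Psi u(\cdot,0)+\int_0^TS_t\Psi f(\cdot,t)\,dt-S_T\Psi u(\cdot,T),
\]
where $S_t$ is the right shift by $t$. The last term vanishes on $(0,T)$. Together with \eqref{theta}, this bounds $\|y\|_{L^2(0,T)}$. Adding Proposition \ref{propE} gives
\begin{equation}\label{Seta}
\|u(\cdot,T)\|+\|y\|_{L^2(0,T)}\le C\bigl(\|u(\cdot,0)\|+\|Wy\|_{L^2(0,T)}+\|f\|_{L^1(0,T;L^2)}\bigr).
\end{equation}
A dilation of $(\zeta,t)$ extends \eqref{Seta} to all $\eta\ne0$ with the same constant. Taking $L^2$ norms in $\eta$ and using Minkowski's inequality proves \eqref{S}.

For generation we argue as in \cite{JMZ}. By \eqref{UKL} at $\eta=0$, the matrix $W$ is bijective on the incoming eigenspace of the diagonal matrix $P_1$. The boundary condition thus expresses the incoming components through the outgoing ones, and $A_0$ generates a $C_0$-semigroup by the method of characteristics. Each $A_\eta$ is a bounded perturbation of $A_0$. Hence it is a generator, and $e^{tA_\eta}$ depends continuously on $\eta$. Applying \eqref{Seta} to classical solutions gives $\|e^{tA_\eta}\|\le C$ for all $t\ge0$ and $\eta\neq0$. The direct integral of these semigroups is bounded and, by dominated convergence, strongly continuous. Its resolvent is the direct integral of the $(s-A_\eta)^{-1}$, so its generator is $A$.
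\hfill$\Box$
\bigskip

For Theorem \ref{thmB} we first build a family of systems on the half-line. Fix an odd integer $m\ge3$ and put $k=m+2$. For $\theta\in\R$ let
\[
\eps=\sin\theta,\qquad b=\cos\theta,\qquad c=\sin^m\theta .
\]
Let $N$ be the $k\times k$ matrix with $Ne_1=0$ and $Ne_j=e_{j-1}$ for $j\ge2$, and put $E=-\eps I+bN$. For $u$ with values in $\C^3$ and $v,w$ with values in $\C^k$, define
\begin{align*}
M_1u&=J_1u'+\begin{bmatrix}0&0&\eps\\0&0&b\\-\eps&-b&0\end{bmatrix}u,&
J_1&=\begin{bmatrix}0&0&1\\0&-1&0\\1&0&0\end{bmatrix},\\
M_2\begin{bmatrix}v\\w\end{bmatrix}&=J_2\begin{bmatrix}v\\w\end{bmatrix}'+\begin{bmatrix}0&E^*\\-E&0\end{bmatrix}\begin{bmatrix}v\\w\end{bmatrix},&
J_2&=\begin{bmatrix}0&I\\I&0\end{bmatrix}.
\end{align*}
Both operators are formally skew-adjoint. We couple them by setting, for $x=(u,v,w)$,
\[
M^\theta x=\bigl(M_1u+c\,v_1e_3-c\,w_1e_1,\ M_2(v,w)\bigr).
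\]
The coupling is adapted to the identities
\begin{equation}\label{ids}
M_1(\phi e_1)=(\phi'-\eps\phi)e_3,\qquad \bigl(M_2(v,w)\bigr)_1=w_1'-\eps w_1,
\end{equation}
where $\phi$ is a scalar function. Let the rows of $W_j$ be an orthonormal basis of the eigenspace of $J_j$ for the eigenvalue $-1$, and put $W_0=\diag(W_1,W_2)$.

\begin{proposition}\label{propM}
There is a constant $C$, depending only on $m$, with the following properties.
\begin{enumerate}
\item If $\theta\in\R$, $\Re s>0$, $x\in H^1$ and $M^\theta x=sx$, then $|x(0)|\le C|W_0x(0)|$.
\item For every small $\theta>0$ there are $s>0$ and $x\in H^1$ such that
\[
W_0x(0)=0,\qquad |x(0)|\le C,\qquad \|(s-M^\theta)x\|^2\le Cs,\qquad s\|x\|^2\ge\frac1{C\eps^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Part 1.} If $z\in H^1$ solves $M_jz=sz$, then
\begin{equation}\label{flux}
2(\Re s)\|z\|^2=-\langle J_jz(0),z(0)\rangle,\qquad\text{and hence}\qquad |z(0)|\le\sqrt2\,|W_jz(0)|.
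\end{equation}
This bounds $(v(0),w(0))$ and settles the case $\eps=0$. Let $\eps\neq0$.

The initial values of the $H^1$ solutions of $M_1z=sz$ form the stable subspace $Z_1$ of
\[
G_1=\begin{bmatrix}\eps&b&s\\0&-s&b\\s&0&-\eps\end{bmatrix}.
\]
It has dimension two, since $J_1$ has two negative eigenvalues. So $Z_1=\ker\ell$ for a unit row vector $\ell$ with $\ell G_1=\mu\ell$ and $\Re\mu>0$. Explicitly,
\begin{equation}\label{left}
(\mu-\eps)\ell_1=s\ell_3,\qquad b\ell_1=(\mu+s)\ell_2,\qquad b\ell_2=(\mu+\eps)\ell_3-s\ell_1 .
\end{equation}
By \eqref{ids} we have $w_1'-\eps w_1=sv_1$, and therefore $z=u+(c/s)w_1e_1$ solves $M_1z=sz$. It follows that
\[
\delta:=\operatorname{dist}(u(0),Z_1)=|\eps|^m\,|\ell_1|\,|w_1(0)/s| .
\]
By \eqref{flux}, $|u(0)|\le\sqrt2|W_1u(0)|+(1+\sqrt2)\delta$. It thus suffices to show $\delta\le C|(v(0),w(0))|$.

If $|\mu-\eps|\ge|\eps|$ or $|s|\ge|\eps|$, then $|\ell_1|\le|s/\eps|$, and so $\delta\le|w_1(0)|$.

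Otherwise $\eps>0$, $|\mu|<2\eps$ and $|s|<\eps$. The last two equations in \eqref{left} give $b^2|\ell_1|\le12\eps^2$. As $b^2+\eps^2=1$, we get $|\ell_1|\le13\eps^2$. Since $k=m+2$, it remains to prove
\begin{equation}\label{w1}
|w_1(0)/s|\le2\beta\,|(v(0),w(0))|,\qquad \beta:=k\eps^{-k}.
\end{equation}
This is clear if $|s|\beta\ge1/2$, so let $|s|\beta<1/2$. The functions $v,w$ decay exponentially and satisfy
\[
v(\zeta)=e^{\zeta E}v(0)+s\int_0^\zeta e^{(\zeta-\sigma)E}w(\sigma)\,d\sigma,\qquad
w(\zeta)=-s\int_\zeta^\infty e^{(\sigma-\zeta)E^*}v(\sigma)\,d\sigma .
\]
From $\|e^{\zeta E}\|\le e^{-\eps\zeta}\sum_{j<k}\zeta^j/j!$ we get $\int_0^\infty\|e^{\zeta E}\|\,d\zeta\le\beta$. Hence $\|v\|_{L^1}\le\beta|v(0)|+\frac14\|v\|_{L^1}$. Now \eqref{w1} follows from $w_1(0)/s=-\int_0^\infty e^{-\eps\zeta}v_1\,d\zeta$.

\emph{Part 2.} Let $\theta\downarrow0$. The operator $\frac{d}{d\zeta}-\eps:H^1\to L^2$ has the inverse
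\[
(\mathcal K\phi)(\zeta)=-\int_\zeta^\infty e^{\eps(\zeta-\sigma)}\phi(\sigma)\,d\sigma,
\]
whose norm on $L^2$ is at most $1/\eps$. Put $\mathcal T(u,v,w)=(u+c(\mathcal Kv_1)e_1,v,w)$. Then $\|\mathcal T^{\pm1}\|\le2$, and \eqref{ids} gives
\begin{equation}\label{inter}
\mathcal TM^\theta=\diag(M_1,M_2)\,\mathcal T\qquad\text{on }H^1 .
\end{equation}

We start with the boundary wave. The matrix $Y=\int_0^\infty e^{\zeta E^*}e^{\zeta E}\,d\zeta$ solves $E^*Y+YE=-I$. Expanding the exponentials shows that $\eps^{2k-1}Y$ tends to a positive multiple of $e_ke_k^*$. Put $s=1/\|Y\|$, so that $s=O(\eps^{2k-1})$. Choose unit vectors $a$ with $sYa=a$ and $a\to e_k$, and define
\[
v(\zeta)=e^{\zeta E}a,\qquad w=sYv .
\]
Then $v(0)=w(0)=a$, so $W_2(v(0),w(0))=0$. Also $\|w\|^2\le\|v\|^2=1/s$ and $M_2(v,w)=(-sv,0)$. Hence
\begin{equation}\label{quasi}
\|(s-M_2)(v,w)\|^2\le5s .
\end{equation}
Furthermore,
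\[
\alpha:=c(\mathcal Kv_1)(0)=-\eps^m\sum_{j=1}^kb^{j-1}(2\eps)^{-j}a_j\sim-2^{-k}\eps^{-2}.
\]

Next comes the radiated wave. The matrix $G_1$ is now real, so its only eigenvalue $\mu$ in the right half-plane is positive. It satisfies
\[
(\mu+s)(\mu^2-\eps^2-s^2)=sb^2 .
\]
Thus $\mu>\eps$ and $\mu^2-\eps^2\le s^2+s/\eps=o(\eps^2)$, that is, $\mu\sim\eps$. By \eqref{left}, $\ell_1\neq0$ and
\[
\frac{\ell_3}{\ell_1}=\frac{s+b^2/(\mu+s)}{\mu+\eps}\sim\frac1{2\eps^2}.
\]
So $\rho:=\ell_1/(\ell_1+\ell_3)$ is real and $\rho\sim2\eps^2$. The vector $\alpha(1-\rho,0,-\rho)^\top$ lies in $\ker\ell=Z_1$. Let $z\in H^1$ be the solution of $M_1z=sz$ with this initial value. By \eqref{flux},
\[
s\|z\|^2=|\alpha|^2\rho(1-\rho)\sim2^{1-2k}\eps^{-2}.
\]

Finally put $x=(u,v,w):=\mathcal T^{-1}(z,v,w)$. Then $u(0)=z(0)-\alpha e_1=-\alpha\rho\,(1,0,1)^\top$ stays bounded and lies in $\ker W_1$. We have $\|x\|\ge\|z\|/2$, while \eqref{inter} and \eqref{quasi} give $\|(s-M^\theta)x\|^2\le20s$.
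\end{proof}

\noindent{\bf Proof of Theorem \ref{thmB}:}
Choose $m\ge\max\{3,r+2\}$ odd. We begin with $d=3$ and complex matrices.

The coefficient $\sin^m\theta$ has to be made linear in $\eta=(\eta_2,\eta_3)$. Write $\omega=\eta_3+i\eta_2=|\eta|e^{i\varphi}$. Let $S$ be the $m\times m$ matrix with ones on the superdiagonal and zeros elsewhere, and put
\[
\Lambda_j(\eta)=\bar\omega S^j+\omega(S^*)^{m-j},\qquad j=0,\dots,m .
\]
These matrices are real-linear in $\eta$. For $l=0,\dots,m-1$ let
\[
\theta_l=\frac{\varphi+2\pi l}m,\qquad f_l=m^{-1/2}\bigl(1,e^{2i\theta_l},\dots,e^{2i(m-1)\theta_l}\bigr)^\top .
\]
As $m$ is odd, the $f_l$ form an orthonormal basis. Using $e^{im\theta_l}=e^{i\varphi}$, one checks componentwise that
\[
\Lambda_j(\eta)f_l=|\eta|e^{i(2j-m)\theta_l}f_l .
\]
Each of $\sin\theta$, $\cos\theta$, $\sin^m\theta$ is a linear combination of the $e^{i(2j-m)\theta}$. The same combinations of the $\Lambda_j(\eta)$ are matrices $\boldsymbol\eps(\eta)$, $\mathbf b(\eta)$, $\mathbf c(\eta)$ that are linear in $\eta$. They act on $f_l$ as $|\eta|\sin\theta_l$, $|\eta|\cos\theta_l$ and $|\eta|\sin^m\theta_l$.

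Write $M^\theta=J\frac d{d\zeta}+\eps Q_1+bQ_2+cQ_3$, with $J=\diag(J_1,J_2)$ and constant matrices $Q_j$. Define a system of size $n=m(2k+3)$ by
\[
P_1=J\otimes I,\qquad iP(0,\eta)=Q_1\otimes\boldsymbol\eps(\eta)+Q_2\otimes\mathbf b(\eta)+Q_3\otimes\mathbf c(\eta),\qquad W=W_0\otimes I .
\]
For $\eta\ne0$, pass to the basis $(f_l)$ and dilate $\zeta$ by $|\eta|$. Then $L_\eta$ becomes $|\eta|\bigoplus_lM^{\theta_l}$, with the boundary matrix $W_0$ in each block. Part 1 of Proposition \ref{propM} therefore gives \eqref{UKL} for $\eta\neq0$. For $\eta=0$ it holds by the definition of $W_0$. This is assertion 2.

Every $\theta$ occurs among the $\theta_l$ for some unit vector $\eta$. As $\theta\downarrow0$, the functions from Part 2 of Proposition \ref{propM} violate \eqref{HY}. Their traces are bounded, so they also violate \eqref{Keta} with any matrix in place of $W$. This proves assertions 3 and 4.

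For assertion 1, let $B$ be the matrix of $(u,v,w)\mapsto(v_1e_1,0,0)$, so that $B^2=0$. Put
\[
T(\xi_1,\eta)=I+B\otimes\mathbf c(\eta)\bigl(i\xi_1-\boldsymbol\eps(\eta)\bigr)^{-1}.
\]
Since $\sin\theta_l=0$ forces $\eta_2=0$, this function is real-analytic off the $\xi_3$-axis. Near a point with $\eta\ne0$, the $\theta_l$ and $f_l$ can be chosen smooth in $\eta$. The second tensor factor acts on $f_l$ as multiplication by
\[
\psi(\xi_1/|\eta|,\sin\theta_l),\qquad \psi(\xi,\eps):=\frac{\eps^m}{i\xi-\eps}.
\]
The function $\psi$ is smooth off the origin and homogeneous of degree $m-1$, so it extends to a $C^{m-2}$ function on $\R^2$. Hence $T$ and $T^{-1}=2I-T$ extend to bounded $C^{m-2}$ functions on $\R^3\setminus\{0\}$, homogeneous of degree $0$. By \eqref{ids}, with $i\xi_1$ in place of $\frac d{d\zeta}$, the matrix $TPT^{-1}$ is the symbol of the system without the coupling term $Q_3$. That symbol is Hermitian, so $\cH=T^*T$ is a symmetrizer of class $C^r$.

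Now let $d>3$ and $\xi''=(\xi_3,\dots,\xi_d)$. Choose Hermitian Clifford matrices $\Gamma(\xi'')$, linear in $\xi''$, with $\Gamma(\xi'')^2=|\xi''|^2I$. Take the symbol
\[
(\xi_1P_1+\xi_2P_2)\otimes I+P_3\otimes\Gamma(\xi'')
\]
and the boundary matrix $W\otimes I$. At each tangential frequency, this problem is an orthogonal sum of the previous one at the frequencies $(\xi_2,\pm|\xi''|)$. So assertions 2--4 persist. A symmetrizer is
\[
\sum_\pm\cH(\xi_1,\xi_2,\pm|\xi''|)\otimes\tfrac12\bigl(I\pm\Gamma(\xi'')/|\xi''|\bigr).
\]
It is $C^r$ where $\xi''\neq0$. Near a non-zero point with $\xi''=0$, it is obtained by substituting $\Gamma(\xi'')$ for $\xi_3$ in the Taylor series of $\cH$, and so it is analytic there.

Finally, separate real and imaginary parts. The resulting real problem is unitarily equivalent to the direct sum of the complex problem and its conjugate. The conjugate has the symmetrizer $\overline{\cH}$ and the stable subspaces $\overline{Z^-(\bar s,-\eta)}$, so all four assertions remain true.
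\hfill$\Box$
\bigskip

\noindent{\bf Proof of Corollary \ref{cor}:}
For $d\ge3$, statements 1 and 2 are false by Theorem \ref{thmB}. For $d=2$ it suffices, by Theorem \ref{thmA}, to construct a smooth symmetrizer.

Consider $P(\cos\theta,\sin\theta)$. By \cite[Chapter II, \S1]{Ka}, its eigenvalues $\lambda_j$ and eigenprojections $\Pi_j$ are analytic off a discrete set. At the points of this set they have at most algebraic singularities, with common branch points. A Puiseux series whose branches are all real on both sides of its centre contains only integer powers. Hence there is no branching at real $\theta$, and the $\Pi_j$ have at most poles there.

The $\Pi_j$ are orthogonal projections for the scalar product defined by the given symmetrizer. They are therefore bounded for real $\theta$, and extend analytically. The matrix $\sum_j\Pi_j^*\Pi_j$ is analytic, $2\pi$-periodic and at least $I/n$. Its product with $P$ is the Hermitian matrix $\sum_j\lambda_j\Pi_j^*\Pi_j$.
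\hfill$\Box$

\section{Examples}

The first example applies Theorem \ref{thmA}. The second shows that \eqref{UKL} can be insufficient for as few as four equations. We write $\partial_j=\partial/\partial\zeta_j$.

\begin{example}
Let $Q(\xi)=\sum_j\xi_jQ_j$ be Hermitian of size $n-1$, with $|Q(\xi)z|>\alpha|\xi||z|$ for some $\alpha>0$ and all $\xi,z\ne0$. Nothing is assumed about its multiplicities. Let $F(\xi)=\sum_j\xi_jF_j$ be any row vector. Consider a transport equation driven by derivatives of a wave field:
\[
\partial_tu=-\alpha\,\partial_1u+\sum_jF_j\partial_jv,\qquad \partial_tv=\sum_jQ_j\partial_jv .
\]
The matrix
\[
T(\xi)=\begin{bmatrix}1&-F(\xi)(Q(\xi)+\alpha\xi_1)^{-1}\\0&I\end{bmatrix}
\]
satisfies $TPT^{-1}=\diag(-\alpha\xi_1,Q(\xi))$. Thus $T^*T$ is a smooth symmetrizer.

For generic $F$ there is no constant symmetrizer. Indeed, a constant one would give the first coordinate axis a complement invariant under all $P(\xi)$. This forces $F(\xi)=f(Q(\xi)+\alpha\xi_1)$ for a constant row $f$, and such $F$ form a subspace of dimension $n-1<d(n-1)$.

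The matrix $G$ is block triangular with upper left entry $-s/\alpha$. Hence $Z^-=\C\oplus Z_Q^-$, where $Z_Q^-$ is the stable subspace of the system for $v$. If $W_Q$ satisfies \eqref{UKL} for that system, then $\diag(1,W_Q)$ satisfies it for the coupled one. By Theorem \ref{thmA}, the coupled problem generates a bounded $C_0$-semigroup and obeys \eqref{S}, for every $F$.
\end{example}

\begin{example}
Let $d=3$, $\nu=(2\sqrt2+i)/3$, and
\[
R=\begin{bmatrix}4&0\\0&1\end{bmatrix},\qquad
N=\begin{bmatrix}\nu&1-\nu^2\\1&-\nu\end{bmatrix},\qquad
B=\begin{bmatrix}2&4\nu\\0&3\end{bmatrix}.
\]
Note that $N^2=I$. For $u,v$ with values in $\C^2$, consider
\begin{align*}
\partial_tu-\partial_3u&=\partial_1v+iN\partial_2v,\\
R(\partial_tv+\partial_3v)&=\partial_1u-iN\partial_2u,
\end{align*}
with $u=Bv$ on $\partial\Omega$, that is, $W=\begin{bmatrix}-I&B\end{bmatrix}$.

\emph{The system is strongly hyperbolic.} Put $D_\pm=\xi_1\pm i\xi_2N$ and $\varrho^2=\xi_1^2+\xi_2^2$, so that $D_+D_-=\varrho^2I$. Then $\diag(D_-^*D_-/\varrho^2,R)$ is a symmetrizer for $\varrho\ne0$, and on the $\xi_3$-axis we take $I$. The eigenvalues $\pm(\xi_3^2+\varrho^2)^{1/2}$ and $\pm(\xi_3^2+\varrho^2/4)^{1/2}$ of $P(\xi)$ are simple off that axis.

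\emph{Condition \eqref{UKL} holds.} Put $p=s-i\eta_3$, $q=s+i\eta_3$ and $\kappa=\diag(\kappa_1,\kappa_2)$, where
\[
\kappa_1^2=\eta_2^2+4pq,\qquad \kappa_2^2=\eta_2^2+pq,\qquad \Re\kappa_j>0 .
\]
In $\kappa_j^2=q\,(\eta_2^2/q+R_{jj}p)$ both factors have positive real part. Hence $\Re(\kappa_j/q)>0$, and likewise $\Re(\kappa_j/p)>0$. The $H^1$ solutions of $L_\eta x=sx$ are
\[
x_s[a]=\bigl(-(\kappa+\eta_2N)e^{-\zeta\kappa}a,\ p\,e^{-\zeta\kappa}a\bigr),\qquad a\in\C^2 .
\]
They satisfy $Wx_s[a](0)=\Delta_sa$, where $\Delta_s=\kappa+\eta_2N+pB$. So \eqref{UKL} follows once $p\Delta_s^{-1}$ is bounded. Using only $\kappa_1^2-4\kappa_2^2=-3\eta_2^2$, we find
\begin{equation}\label{det}
\det\Delta_s=F_1F_2,\qquad F_1=\kappa_1-\kappa_2+3p,\qquad F_2=\tfrac13(\kappa_1+4\kappa_2)-\nu\eta_2+2p .
\end{equation}
By homogeneity we may assume $|\eta_2|+|p|+|pq|^{1/2}=1$. Then $\Delta_s$ is bounded, and we need a positive lower bound for $|F_1F_2/p|$.

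Suppose that $F_1F_2/p\to0$ along a sequence on which $\eta_2,p,\kappa_1,\kappa_2$ converge. We have $F_1=3p\,(1+q/(\kappa_1+\kappa_2))$, so $|F_1|\ge3|p|$ and therefore $F_2\to0$. The limit of $\eta_2$ is not negative, because $\Re F_2\ge-\eta_2\Re\nu$. If it were zero, then in the limit $F_2=\frac13(4\pm2)\kappa_2+2p$, with $\Re(\kappa_2\bar p)\ge0$ and $|\kappa_2|+|p|=1$. This is not zero. So the limit is positive, and we may rescale to $\eta_2=1$.

Put $\lambda=1/\sqrt2$. If $\kappa_1\to-i$, then in the limit $\kappa_2=\lambda$ and $\Im p\le0$, so $F_2=-\frac23i+2p\ne0$. Hence $\kappa_1\not\to-i$, and
\[
g:=\frac43\Bigl(\frac1{\kappa_1+i}+\frac1{\kappa_2+\lambda}\Bigr)
\]
has a finite limit with positive real part. Now
\[
F_2=\Bigl(pq+\frac12\Bigr)g+2p=pg\Bigl(q+\frac1{2p}+\frac2g\Bigr).
\]
Therefore $|F_2/p|\ge2|g|\Re(1/g)$ is bounded below. Since $F_2\to0$, it follows that $p\to0$, $pq\to-\frac12$ and $F_1\to i-\lambda\ne0$. This contradicts $F_1F_2/p\to0$.

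\emph{No $C_0$-semigroup is generated.} Fix $0<\eps<1$ and let $\eta_2=1$. Take $s=\gamma+i\tau$ with $\tau-\eta_3=\eps$ and $\tau+\eta_3=1/(2\eps)$. As $\gamma\downarrow0$ we have $p\to i\eps$, $\kappa_1\to i$ and $\kappa_2\to\lambda$. The formulas for $x_s$ and $\Delta_s$ remain valid at $s'=-\bar s$, with $\bar\kappa$ in place of $\kappa$. Let $a=\Delta_s^{-1}\Delta_{s'}e_1$. Then
\[
x:=x_{s'}[e_1]-x_s[a]\in D(A_\eta),\qquad (s-A_\eta)x=2\gamma\,x_{s'}[e_1].
\]
If $A$ were a generator, \eqref{HY} would give $\|x_s[a]\|\le(2C+1)\|x_{s'}[e_1]\|$. Multiply this by $(2\Re\kappa_1)^{1/2}$ and let $\gamma\downarrow0$. The vector $a$ converges, because $\det\Delta_s$ has a non-zero limit, and only the first mode contributes to the limit of the norms. As $(i+N)e_1\ne0$, we obtain a bound for $|\lim a_1|$ that is independent of $\eps$. However, Cramer's rule and \eqref{det} give
\[
\lim_{\gamma\downarrow0}a_1=\frac{(-i-\lambda+3i\eps)(-\frac23i+2i\eps)}{(i-\lambda+3i\eps)\,2i\eps},
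\]
whose modulus is asymptotic to $1/(3\eps)$. Thus $A$ is not a generator. Waves that travel almost parallel to the $\zeta_3$-axis are reflected with arbitrarily large amplification, although the uniform Kreiss--Lopatinskii condition holds.
\end{example}

\end{document}
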